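\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\albar}{\overline{\alpha}}
\newcommand{\bebar}{\overline{\beta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\vphi}{\varphi}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
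\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\cb}{_{\mathrm{cb}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
{\LARGE\bf A direct proof of the Popa--Vaes theorem on\\[0.5ex] approximation and rigidity of standard invariants}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Popa and Vaes determined the unitary representations of the Temperley--Lieb--Jones $\lambda$-lattices, proved that these $\lambda$-lattices have the Haagerup property and the complete metric approximation property, and showed that standard invariants of type $\SU_q(n)$, with $n\geq 3$ odd, have property~(T). We give a short proof of all these results that needs neither the representation theory of Drinfel'd doubles nor the classification of annular modules. Property~(T) follows from one norm estimate for closed braids, which covers every simple Lie type of rank at least two. The Temperley--Lieb--Jones results follow from an eigenvector of a tridiagonal matrix and a $2\times 2$ determinant.
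\end{abstract}

\section{Introduction}

A subfactor $N\subset M$ of finite Jones index $\lambda^{-1}$ \cite{Jo82} carries a group-like object, its standard invariant $\cG_{N,M}$. Popa axiomatized these objects as $\lambda$-lattices \cite{Po94}. The smallest one at a given index is the Temperley--Lieb--Jones (TLJ) $\lambda$-lattice $\cG^\lambda$. The symmetric enveloping inclusion of $N\subset M$ plays the role of a crossed product by $\cG_{N,M}$. Through it, one defines the representations of $\cG_{N,M}$, as well as property~(T), the Haagerup property and the complete metric approximation property (CMAP); see \cite{Po99,Po01,Br14}. Popa and Vaes developed this representation theory in \cite{PV14}, with the following main result.

\begin{letterthm}[Popa--Vaes]\label{thm.main}
\begin{enumerate}
\item For $\lambda^{-1}\geq 4$, the category of representations of $\cG^\lambda$ is equivalent with that of the C$^*$-algebra $C([0,\lambda^{-1}])$. The regular representation becomes multiplication on $L^2([0,4])$, and the trivial representation becomes evaluation at $\lambda^{-1}$.
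\item Every $\cG^\lambda$ has the Haagerup property and CMAP.
\item Let $0<q<1$ and let $n\geq 3$ be odd. If the bimodule category of a finite index subfactor is equivalent with $\Rep(\SU_q(n))$ or $\Rep(\PSU_q(n))$, then its standard invariant has property~{\rm (T)}.
\end{enumerate}
\end{letterthm}

The proof in \cite{PV14} translates multipliers from subfactors to $\lambda$-lattices, then to tensor categories, and then to quantum groups. There it invokes the work of De Commer, Freslon and Yamashita \cite{DFY13} for statements 1 and 2, and of Arano \cite{Ar14} for statement 3. Arano's proof uses parabolic induction for Drinfel'd doubles and quantum PRV determinants. He later treated all simple Lie groups of higher rank, by a comparison with unitary duals of complex Lie groups \cite{Ar17}. Elementary proofs of property~(T) were found in two cases of rank two: by C.~Jones for $G_2$ \cite{CJ15}, and by Vaes and Valvekens for $\SU_q(3)$ \cite{VV18}. For $\cG^\lambda$, the representations and the Haagerup property can also be obtained from the classification of annular Temperley--Lieb modules \cite{Jo01,JR06}, as was done in \cite{BJ15,GJ15}.

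In this article, we prove Theorem~\ref{thm.main} directly from the definitions in terms of the symmetric enveloping inclusion. There are two simplifications.

The first concerns property~(T). The closure in an annulus of the braid $\sigma_1^{-1}\cdots\sigma_{m-1}^{-1}$ is an element of the fusion algebra. It is built by alternating a crossing with a rotation. Rotations are isometric, so its norm grows at most like the $m$-th power of the norm of one crossing. On the other hand, its value at a character is an explicit sum of exponentials in $m$. Near the trivial character, the leading exponential grows too fast, so its coefficient vanishes. This gives one equation for each fundamental weight, and together these equations isolate the trivial character. The argument is the same for all $n\geq 3$, odd or even, and for all simple Lie types of higher rank.

The second concerns $\cG^\lambda$. In \cite{DFY13}, positivity of the relevant central functionals on $\SU_q(2)$ comes from Voigt's complementary series \cite{Vo11}. Their analytic dependence on the parameter is then obtained by analyzing these representations, where an eigenvector of a tridiagonal operator appears. We start from that eigenvector and observe that the eigenvalue equation alone determines the functional. Positivity and analyticity then follow at once, and the complementary series is not needed.

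Several ideas are borrowed. Proposition~\ref{prop.corr} is due to \cite{PV14}, and we include a short proof. The seminorms and the rotation in Section~\ref{sec.estimate} are those of annular representation theory \cite{Jo01,GJ15}. The reduction of property~(T) to an isolated character is standard, see \cite{CJ15}. Lemma~\ref{lem.transfer} adapts the linking algebra argument of \cite{BDV06,Fr13}. The deduction of CMAP by analytic continuation is taken from \cite{DFY13}, where it is credited to Ozawa, following Pytlik and Szwarc.

We assume no result of \cite{PV14,DFY13,Ar14}. We quote only structural facts, each stated where it is used: the Longo--Rehren description of the symmetric enveloping algebra, the identification of the TLJ category with the even part of $\Rep(\SU_q(2))$, the basic properties of $q$-deformations and their braiding, and the Rosso--Jones trace formula. Theorem~\ref{thm.main} is the combination of Theorems~\ref{thm.TLJ} and~\ref{thm.T}.

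\section{The symmetric enveloping inclusion and its representations}\label{sec.SE}

In a rigid C$^*$-tensor category, we write $\al\be$ for the tensor product, $\eps$ for the unit, and $s_\al:\eps\to\al\albar$, $t_\al:\eps\to\albar\al$ for standard solutions of the conjugate equations, with $s_{\albar}=t_\al$ and $s_{\al\be}=(1\ot s_\be\ot 1)s_\al$. They define the traces $\Tr_\al$, the left and right partial traces, and the dimension $d(\al)=\Tr_\al(1)$; see \cite[Chapter 2]{NT13}. Given a function $\vphi$ on the irreducible objects, $\vphi_\al\in\End(\al)$ denotes the operator that equals $\vphi(\pi)$ on the $\pi$-isotypic part of $\al$. These operators commute with all morphisms.

Fix an extremal finite index subfactor $N\subset M$ with basic construction $M_1$. Let $\cC$ be the category of $M$-bimodules generated by $L^2(M_1)$, and let $\C[\cC]$ be its fusion $*$-algebra. Write $\al^0$ for the space of bounded vectors in $\al\in\cC$. For every basis $(a_j)$ of $\al$ as a right $M$-module, we have
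$$s_\al(1)=\sum_j a_j\ot\overline{a_j}\qquad\text{and}\qquad \tau(s_\al^*(\xi\ot\overline{\eta}))=\langle\xi,\eta\rangle\quad\text{for all }\xi,\eta\in\al^0 .$$

Denote by $T=M\mathbin{\overline{\ot}}M\op\subset S$ the symmetric enveloping inclusion. We use its Longo--Rehren description (\cite{LR95,Ma00}, see also \cite[Theorem 4.5]{Po99}). The II$_1$ factor $S$ has a weakly dense $*$-subalgebra
$$S_0=\bigoplus_{\pi\in\Irr(\cC)}S_\pi,\qquad S_\pi=\pi^0\ot_{\mathrm{alg}}\overline{\pi^0},\qquad S_\eps=M\ot_{\mathrm{alg}}M\op .$$
It is spanned by symbols $[\xi,\eta]$, for $\al\in\cC$ and $\xi,\eta\in\al^0$. They are linear in $\xi$, antilinear in $\eta$, and satisfy, for all morphisms $V$,
\begin{equation}\label{eq.rules}
[V\xi,\eta]=[\xi,V^*\eta],\qquad [\xi,\eta]\,[\xi',\eta']=[\xi\ot\xi',\eta\ot\eta'],\qquad [\xi,\eta]^*=[\overline{\xi},\overline{\eta}] .
\end{equation}
The closures of the $S_\pi$ in $L^2(S)$ are mutually inequivalent irreducible $T$-bimodules of finite index. In particular, $T'\cap S=\C1$, so that $\tau$ is the only normal $T$-central state on $S$.

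A \emph{representation} of $\cG_{N,M}$, called an SE-correspondence in \cite{PV14}, is a Hilbert $S$-bimodule $\cH$ generated by its subspace $\cH_T$ of $T$-central vectors. The trivial representation is $L^2(S)$ and the regular one is $L^2(S)\ot_TL^2(S)$. A \emph{multiplier} is a normal $T$-bimodular map $S\to S$. We abbreviate completely positive to cp, and write $\psi_i\to\id$ for pointwise convergence in $\|\cdot\|_2$. By definition, $\cG_{N,M}$ has
\begin{itemize}
\item \emph{property~{\rm (T)}} if every net of cp multipliers $\psi_i\to\id$ converges in $\|\cdot\|_2$ uniformly on the unit ball of $S$;
\item the \emph{Haagerup property} if there are cp multipliers $\psi_i\to\id$ that, as operators on $L^2(S)$, lie in the norm closed linear span of $Se_TS$;
\item \emph{CMAP} if there are multipliers $\psi_i\to\id$ whose ranges are finitely generated $T$-bimodules and that satisfy $\limsup_i\|\psi_i\|\cb\leq 1$.
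\end{itemize}

For $\vphi:\Irr(\cC)\to\C$, let $\psi_\vphi:S_0\to S_0$ be multiplication by $\vphi(\pi)$ on $S_\pi$. Thus $\psi_\vphi([\xi,\eta])=[\vphi_\al\xi,\eta]$. A multiplier $\psi_\vphi$ has finitely generated range if $\vphi$ is finitely supported, and it lies in the closed span of $Se_TS$ if $\vphi$ vanishes at infinity. We identify the function $\vphi$ with the linear functional $\om$ on $\C[\cC]$ given by
$$\om(\pi)=d(\pi)\,\vphi(\pi),\qquad\text{so that}\qquad \om(\al)=\Tr_\al(\vphi_\al)\quad\text{for all }\al\in\cC .$$

\begin{proposition}\label{prop.corr}
For every representation $\cH$ of $\cG_{N,M}$, the formula
$$\Theta(\al)\zeta=\sum_{i,j}[a_i,a_j]\,\zeta\,[a_i,a_j]^*\qquad\text{with $(a_i)$ a right basis of $\al$}$$
defines a $*$-representation of $\C[\cC]$ on $\cH_T$ with $\|\Theta(\al)\|\leq d(\al)$. Let $C_u$ be the completion of $\C[\cC]$ with respect to all these $\Theta$. Then $\cH\mapsto\Theta$ is an equivalence between the representations of $\cG_{N,M}$ and those of $C_u$. The cp multipliers are exactly the $\psi_\vphi$ for which $\om$ extends to a positive functional on $C_u$.
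\end{proposition}

\begin{proof}
Since $\zeta$ is $T$-central, $[\xi,\eta]\zeta[\xi',\eta']^*$ depends only on $\xi\ot\overline{\xi'}$ and $\eta\ot\overline{\eta'}$ in $\al\albar$. The vector $\sum_ia_i\ot\overline{a_i}$ is $M$-central and independent of the basis. So $\Theta(\al)\zeta$ is $T$-central and independent of the basis. Taking unions and tensor products of bases, we see that $\Theta$ is additive and multiplicative.

For unit vectors $\zeta,\zeta'\in\cH_T$, the maps $x\mapsto x\zeta$ and $y\mapsto\zeta'y$ are $T$-bimodular isometries $L^2(S)\to\cH$. By Schur's lemma, there are scalars $|c_\pi|\leq 1$ with $\langle x\zeta,\zeta'y\rangle=c_\pi\tau(xy^*)$ for $x\in S_\pi$ and $y\in S$. Since $\sum_{i,j}[a_i,a_j][a_i,a_j]^*=[s_\pi(1),s_\pi(1)]=d(\pi)$, we get $\|\Theta(\pi)\|\leq d(\pi)$ and
\begin{equation}\label{eq.coeff}
\langle x\zeta y^*,\zeta'\rangle=d(\pi)^{-1}\,\tau(xy^*)\,\langle\Theta(\pi)\zeta,\zeta'\rangle\qquad\text{for all }x\in S_\pi,\ y\in S .
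\end{equation}
Applying this to both sides of $\langle x\zeta x^*,\zeta'\rangle=\langle\zeta,x^*\zeta'x\rangle$ gives $\Theta(\pi)^*=\Theta(\overline{\pi})$. By \eqref{eq.coeff}, each unitary commuting with $\Theta$ extends uniquely to an automorphism of $\cH$. Applying this to direct sums $\cH\oplus\cH'$, we find that $\cH\mapsto\Theta$ is fully faithful.

Recall that the formula $\langle x\zeta y,\zeta\rangle=\tau(\psi(x)y)$ matches cp multipliers $\psi$ with $S$-bimodules having a cyclic $T$-central vector $\zeta$. By \eqref{eq.coeff}, such a $\zeta$ is cyclic for $\Theta$, and $\psi=\psi_\vphi$ with $\om=\langle\Theta(\cdot)\zeta,\zeta\rangle$. An arbitrary state $\om$ on $C_u$ is a weak$^*$ limit of convex combinations of such vector states. Then $\psi_\vphi$ is a pointwise limit of unital trace preserving cp multipliers, and so is one itself. Hence the GNS representation of $\om$, and therefore every representation of $C_u$, is of the form $\Theta$.
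\end{proof}

The trivial representation has $\psi=\id$ and corresponds to the character $d$ of $C_u$. The regular representation has $\psi=E_T$ and corresponds to the GNS representation of the state $\pi\mapsto\delta_{\pi,\eps}$.

\section{A norm estimate for closed braids}\label{sec.estimate}

Assume that $\cC$ is a full tensor subcategory of a rigid C$^*$-tensor category $\cD$. For $\be\in\cD$ and $b\in\End(\be)$, define the \emph{closure}
$$\cl(b)=\sum_{\pi\in\Irr(\cD)}\operatorname{tr}\bigl(b\mid\Hom(\pi,\be)\bigr)\,\pi\ \in\C[\cD],$$
using the ordinary trace on the multiplicity spaces. If $b$ is the projection onto a subobject $\gamma$, then $\cl(b)=\gamma$.

\begin{theorem}\label{thm.estimate}
Let $c$ be a braiding on $\cD$, not necessarily unitary, and let $\al\in\cD$. Denote by $\sigma_i$ the operator $c_{\al,\al}$ acting on the tensor factors $i,i+1$, and put $b_m=\sigma_1^{-1}\cdots\sigma_{m-1}^{-1}\in\End(\al^m)$. Whenever $\al^m\in\cC$, we have
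$$\|\cl(b_m)\|_{C_u}\leq d(\al)\,\|c_{\al,\albar}\|^{m-1} .$$
\end{theorem}

The proof rests on a lemma in which the braiding plays no role. Fix a state $\om$ on $C_u$, and extend $\om$ and $\vphi$ by zero to $\Irr(\cD)$. For $\be\in\cD$, put
$$G_\be=(s_\be^*\ot 1_{\be\bebar})\,(1_\be\ot\vphi_{\bebar\be}\ot 1_{\bebar})\,(1_{\be\bebar}\ot s_\be)\ \in\End(\be\bebar).$$

\begin{lemma}\label{lem.G}
Let $\al,\be\in\cD$ be nonzero.
\begin{enumerate}
\item $(\id\ot\Tr_{\albar})(G_{\al\be})=1_\al\ot G_\be$.
\item If $\al\be\in\cC$, then $G_\be\geq 0$.
\item If $b\in\End(\be)$ and $x=s_\be^*(b\ot 1)$, then $xG_\be x^*=\om(\cl(b)^*\cl(b))$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By the conjugate equations for $\al$, the left hand side equals
$$(s_{\al\be}^*\ot 1_{\al\be\bebar})\;\bigl(1_{\al\be}\ot\vphi_{\bebar\albar\al\be}\,(1_{\bebar}\ot t_\al\ot 1_\be)\ot 1_{\bebar}\bigr)\;(1_{\al\be\bebar}\ot s_\be).$$
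Now use $\vphi_{\bebar\albar\al\be}(1\ot t_\al\ot 1)=(1\ot t_\al\ot 1)\vphi_{\bebar\be}$ and $(s_\al^*\ot 1)(1\ot t_\al)=1$.

2. By 1, we may assume that $\be\in\cC$. Take a right basis $(a_j)$ of $\be$ and a finite sum $u=\sum_i\xi_i\ot\overline{\eta_i}$ with $\xi_i,\eta_i\in\be^0$. Since $\psi_\vphi$ is cp, the rules \eqref{eq.rules} give
\begin{align*}
0&\leq\sum_{i,j,k,l}\tau\Bigl([\xi_i,a_j]\;\psi_\vphi\bigl([\eta_i,a_j]^*[\eta_k,a_l]\bigr)\;[\xi_k,a_l]^*\Bigr)\\
&=\tau\bigl((s_\be^*\ot s_\be^*)(1\ot\vphi_{\bebar\be}\ot 1)(u\ot\overline{u})\bigr)
=\tau\bigl(s_{\be\bebar}^*(G_\be u\ot\overline{u})\bigr)=\langle G_\be u,u\rangle .
\end{align*}

3. We have $xG_\be x^*=\Tr_{\bebar\be}((\overline{b}\ot b)\vphi_{\bebar\be})$, where $\overline{b}\in\End(\bebar)$ is defined by $s_\be^*(1\ot\overline{b})=s_\be^*(b^*\ot 1)$. The identity $\Tr_{\bebar\be}((\overline{b}\ot b')\vphi_{\bebar\be})=\om(\cl(b)^*\cl(b'))$ is clear for projections $b,b'$, and projections span $\End(\be)$.
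\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.estimate}]
Fix a state $\om$ on $C_u$. For $\be=\al^k$ with $k\leq m$, we have $G_\be\geq 0$. For a morphism $x:\be\bebar\to\gamma$, put $\|x\|_\om^2=\Tr_\gamma(xG_\be x^*)$. Then $\|Vx\|_\om\leq\|V\|\,\|x\|_\om$ for all $V:\gamma\to\gamma'$. For $k<m$ and $x:\be\bebar\to\albar\al$, define the rotation
$$R(x)=(s_\al^*\ot 1_{\al\albar})(1_\al\ot x\ot 1_{\albar}):\ \al\be\bebar\albar\to\al\albar .$$
It is isometric, because Lemma~\ref{lem.G}.1 gives
$$\|R(x)\|_\om^2=\Tr_\al\bigl((s_\al^*\ot 1)(1\ot xG_\be x^*)(s_\al\ot 1)\bigr)=\Tr_{\albar\al}(xG_\be x^*)=\|x\|_\om^2 .$$
Put $x_1=1_{\al\albar}$ and $x_{k+1}=R(c_{\al,\albar}\,x_k)$. Since $\|x_1\|_\om^2=\Tr(G_\al)=d(\al)=\|s_\al\|^2$, we get
\begin{equation}\label{eq.iterate}
\|s_\al^*x_m\|_\om\leq d(\al)\,\|c_{\al,\albar}\|^{m-1} .
\end{equation}
Naturality of the braiding says that $(s_\al^*\ot 1)c_{\al,\al\albar}=1\ot s_\al^*$, that is,
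$$(s_\al^*\ot 1)(1\ot c_{\al,\albar})=(1\ot s_\al^*)(c_{\al,\al}^{-1}\ot 1).$$
As $b_{k+1}=\sigma_1^{-1}(1\ot b_k)$, induction gives $x_k=(1_\al\ot s_{\al^{k-1}}^*\ot 1_{\albar})(b_k\ot 1)$. So $s_\al^*x_m=s_{\al^m}^*(b_m\ot 1)$. By Lemma~\ref{lem.G}.3, the left hand side of \eqref{eq.iterate} is $\om(\cl(b_m)^*\cl(b_m))^{1/2}$. It remains to take the supremum over $\om$.
\end{proof}

\section{\boldmath Representations and approximation properties of $\cG^\lambda$}\label{sec.TLJ}

When $\lambda^{-1}<4$, the set $\Irr(\cC)$ is finite and the identity multiplier gives both approximation properties. In view of Proposition~\ref{prop.corr}, statements 1 and 2 of Theorem~\ref{thm.main} thus reduce to the following.

\begin{theorem}\label{thm.TLJ}
Assume that $\cG_{N,M}=\cG^\lambda$ with $\lambda^{-1}\geq 4$, and put $X=L^2(M_1)\in\C[\cC]$.
\begin{enumerate}
\item $C_u$ is generated by the self-adjoint element $X$, whose spectrum is $[0,\lambda^{-1}]$. The trivial representation is evaluation at $\lambda^{-1}$, and the regular representation is multiplication on $L^2([0,4])$.
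\item $\cG^\lambda$ has the Haagerup property and CMAP.
\end{enumerate}
\end{theorem}

Write $\delta=\lambda^{-1/2}=q+q^{-1}$ with $0<q\leq 1$, and let $\bG=\SU_q(2)$; see \cite{Wo87,NT13}. The $*$-algebra $\cO(\bG)$, with enveloping C$^*$-algebra $C(\bG)$, is generated by the entries of the unitary
$$U=\begin{pmatrix}a&-qg^*\\ g&a^*\end{pmatrix}.$$
So $g$ is normal, $ag=qga$, $ag^*=qg^*a$, $g^*g=1-a^*a$ and
\begin{equation}\label{eq.disc}
aa^*=q^2a^*a+1-q^2 .
\end{equation}
The representation $\pi_1=U$ is self-conjugate, with $s_{\pi_1}=-t_{\pi_1}=q^{-1/2}e_1\ot e_2-q^{1/2}e_2\ot e_1$. The irreducible representations are $\pi_n=P_n(\pi_1)$, where $P_0=1$, $P_1(t)=t$ and $P_{n+1}=tP_n-P_{n-1}$. These polynomials are orthonormal for the semicircle law $\mu$ on $[-2,2]$. We have $|P_n|\leq n+1$ on that interval, while $d(\pi_n)=P_n(\delta)\geq q^{-n}$. The algebras $\End(\pi_1^k)$ are the Temperley--Lieb--Jones algebras. This identifies $\cC$ with the full subcategory of $\cD=\Rep(\bG)$ whose irreducibles are the $\pi_{2n}$, and $X$ with $\pi_1^2$.

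Write $U^\al\in B(H_\al)\ot\cO(\bG)$ for the representation $\al$. A functional $\Om$ on $\cO(\bG)$ is \emph{central}, with \emph{symbol} $\vphi$, if $(\id\ot\Om)(U^\al)=\vphi_\al$ for all $\al$. Denote by $\Om_t$ the central functional with symbol
$$\vphi^t(\pi_n)=P_n(t)/P_n(\delta).$$
This symbol corresponds to the character $\pi_1\mapsto t$ of $\C[\cD]$. We need two lemmas.

\begin{lemma}\label{lem.states}
Assume that $q<1$. For $-\delta<t<\delta$, the functional $\Om_t$ extends to a state on $C(\bG)$, and $t\mapsto\Om_t$ is real analytic for the norm of $C(\bG)^*$.
\end{lemma}

\begin{proof}
The right and left partial traces of $U$ are $x=q^{-1}a+qa^*$ and $x^*$, respectively. The right partial trace of $\vphi^t_{\pi_n\pi_1}$ is an endomorphism of $\pi_n$ with trace $tP_n(t)$, so it is the scalar $t\vphi^t(\pi_n)$. The same holds for the left partial trace of $\vphi^t_{\pi_1\pi_n}$. Thus $\Om=\Om_t$ satisfies
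\begin{equation}\label{eq.eigen}
\Om(yx)=t\,\Om(y)=\Om(x^*y)\qquad\text{for all }y .
\end{equation}

Let $\cO_0$ be the unital $*$-algebra generated by $a$. We claim that a functional $\Om$ on $\cO_0$ satisfying \eqref{eq.eigen} and $\Om(1)=0$ is zero. Assume that $\Om$ vanishes on all words in $a,a^*$ of length at most $n$. Take $y=a^{*i}a^j$ with $i+j=n$, and put $A=\Om(a^{*i}a^{j+1})$ and $A'=\Om(a^{*(i+1)}a^j)$. By \eqref{eq.disc}, the equations \eqref{eq.eigen} become
$$q^{-1}A+q^{2j+1}A'=0\qquad\text{and}\qquad q^{2i+1}A+q^{-1}A'=0 .$$
The determinant $q^{-2}-q^{2n+2}$ is nonzero, so $A=A'=0$. By \eqref{eq.disc}, $\Om$ then vanishes on all words of length $n+1$. This proves the claim.

Represent $C(\bG)$ on $\ell^2(\N)$ by $ge_k=q^ke_k$ and $ae_k=w_ke_{k-1}$, where $w_k=(1-q^{2k})^{1/2}$. A formal solution of $x\eta_t=t\eta_t$ is
$$\eta_t=\sum_{k\geq 0}q^kp_k(t)\,e_k,\qquad\text{where }p_{-1}=0,\quad p_0=1,\quad w_{k+1}p_{k+1}=tp_k-w_kp_{k-1}.$$
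Fix $t_0\in(-\delta,\delta)$. As $k\to\infty$ and $t\to t_0$ in $\C$, the transfer matrix of this recursion converges to $\bigl(\begin{smallmatrix}t_0&-1\\ 1&0\end{smallmatrix}\bigr)$. This limit has spectral radius less than $q^{-1}$, so for a suitable norm on $\C^2$ it has norm less than some $\theta<q^{-1}$. Hence $|p_k(t)|=O(\theta^k)$, uniformly on a complex neighborhood of $t_0$. It follows that $t\mapsto\eta_t$ is a real analytic map from $(-\delta,\delta)$ to $\ell^2(\N)\setminus\{0\}$. The vector state of $\eta_t$ satisfies \eqref{eq.eigen}. By the claim, it equals $\Om_t$ on $\cO_0$.

Finally, for $|z|=1$, conjugating $U$ by $\operatorname{diag}(z,\overline{z})$ gives the automorphism $a\mapsto a$, $g\mapsto\overline{z}^{\,2}g$. It preserves $\Om_t$, because $\operatorname{diag}(z,\overline{z})^{\ot k}$ commutes with $\End(\pi_1^k)$. The average $E$ of these automorphisms is a unital cp map on $C(\bG)$. It sends $\cO(\bG)$ to $\cO_0$, since $g^*g=1-a^*a$. We conclude that
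$$\Om_t(y)=\|\eta_t\|^{-2}\,\langle E(y)\eta_t,\eta_t\rangle\qquad\text{for all }y\in\cO(\bG),$$
which proves both assertions.
\end{proof}

\begin{lemma}\label{lem.transfer}
If $\Om\in C(\bG)^*$ is central with symbol $\vphi$, then $\psi_\vphi$ extends to a multiplier of $S$ with $\|\psi_\vphi\|\cb\leq\|\Om\|$. In particular, $\psi_\vphi$ is unital and cp if $\Om$ is a state.
\end{lemma}

\begin{proof}
For $\al\in\cC$ and an orthonormal basis $(e_i)$ of $H_\al$, define antilinear maps $\flat,\sharp:H_\al\to H_{\albar}$ by $s_\al=\sum_ie_i\ot e_i^\flat$ and $t_\al=\sum_ie_i^\sharp\ot e_i$. By the conjugate equations, $(e_i^\flat)$ and $(e_i^\sharp)$ are dual bases. Like $\xi\mapsto\overline{\xi}$, both maps are involutive, reverse tensor products and intertwine each morphism with its conjugate. So the first two rules in \eqref{eq.rules} define $*$-algebras
$$B=\bigoplus_{\pi\in\Irr(\cC)}\pi^0\ot\overline{H_\pi},\quad [\xi,v]^*=[\overline{\xi},v^\sharp],\qquad\text{and}\qquad B'=\bigoplus_{\pi\in\Irr(\cC)}H_\pi\ot\overline{\pi^0},\quad [u,\eta]^*=[u^\flat,\overline{\eta}].$$
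The coefficients $[e_j,e_i]:=U^\al_{ij}$ in $\cO(\bG)$ obey the same two rules, with $[u,v]^*=[u^\flat,v^\sharp]$.

Let $h$ be the functional on $B$ that equals $\tau$ on the summand $M$ and vanishes on the other summands. Distinct summands are orthogonal for $h$. For $x=[\xi',v']$ and $y=[\xi,v]$ in the summand $\pi$, we have
$$h(x^*y)=d(\pi)^{-1}\langle\xi,\xi'\rangle\,\langle v^\sharp,(v')^\sharp\rangle\qquad\text{and}\qquad h(yx^*)=d(\pi)^{-1}\langle\xi,\xi'\rangle\,\langle v',v\rangle .$$
So $h$ is a faithful state on $B$. Its GNS representation is bounded, because $\sum_i[\xi,e_i]^*[\xi,e_i]=t_\pi^*(\overline{\xi}\ot\xi)\in M$. Since $H_\pi$ is finite dimensional, the two formulas also give, for each $y\in B$, a $y'\in B$ with $h(\,\cdot\,y)=h(y'\,\cdot\,)$. If $z$ lies in the norm closure of $B$ and $h(z^*z)=0$, then $h(x^*zy)=h(y'x^*z)=0$ for all $x,y\in B$, so that $z=0$. Thus $h$ is faithful on the norm closure. By symmetry, we have a faithful state $h'$ on the norm closure of $B'$.

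Using these closures and minimal tensor products, define maps on $S_0$ by
$$\Delta_0([\xi,\eta])=\sum_i[\xi,e_i]\ot[e_i,\eta]\qquad\text{and}\qquad\Delta([\xi,\eta])=\sum_{i,j}[\xi,e_i]\ot[e_i,e_j]\ot[e_j,\eta].$$
They are multiplicative, and they preserve adjoints because $(e_i^\flat)$ and $(e_i^\sharp)$ are dual bases. For any faithful state $f$ on $C(\bG)$, we have $(h\ot h')\Delta_0=\tau=(h\ot f\ot h')\Delta$. The norm of a positive element is determined by its moments in a faithful state, so $\Delta_0$ and $\Delta$ are completely isometric. Since
$$(\id\ot\Om\ot\id)\circ\Delta=\Delta_0\circ\psi_\vphi,$$
we get $\|\psi_\vphi\|\cb\leq\|\Om\|$ on $S_0$. In particular, $\vphi$ is bounded and $\psi_\vphi$ is $\|\cdot\|_2$-continuous. By Kaplansky's density theorem, it has a normal extension to $S$ with the same cb-norm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.TLJ}]
1. We have $\C[\cC]=\C[X]$ and $\|X\|\leq d(X)=\lambda^{-1}$. For every state $\om$ on $C_u$, Lemma~\ref{lem.G} with $\al=\be=\pi_1$ and $b=1$ gives $\om(X)\geq 0$. So the spectrum of $X$ is contained in $[0,\lambda^{-1}]$.

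The trivial representation sends $X$ to $\lambda^{-1}$. Since $\int P_{2n}\,d\mu=\delta_{n,0}$, the distribution of $X$ in the state $\pi\mapsto\delta_{\pi,\eps}$ is the image of $\mu$ under $t\mapsto t^2$. This measure is equivalent with Lebesgue measure on $[0,4]$, which identifies the regular representation. It also shows that the spectrum is all of $[0,4]$ when $q=1$.

When $q<1$, Lemmas~\ref{lem.states} and~\ref{lem.transfer} show that $\psi_t:=\psi_{\vphi^t}$ is a unital cp multiplier for $|t|<\delta$. By Proposition~\ref{prop.corr}, the character $X\mapsto t^2$ extends to $C_u$. So the spectrum is $[0,\delta^2]$.

2. Let $\cF$ be the cb-norm closure of the space of multipliers $\psi_\vphi$ with $\vphi$ finitely supported. As $\sup|\vphi|\leq\|\psi_\vphi\|\cb$, the elements of $\cF$ are given by functions vanishing at infinity. So both properties follow once we find unital cp multipliers in $\cF$ that converge to the identity.

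If $q=1$, consider the states $P(X)\mapsto\int P(t^2)\,t^{2k}\,d\mu(t)\big/\int t^{2k}\,d\mu(t)$ on $C_u$. They vanish on $\pi_{2n}$ for $n>k$, and they converge to evaluation at $4$ as $k\to\infty$. Their multipliers are as required.

Assume that $q<1$. The central functional $d(\pi_n)\int P_n(t)\,\Om_t\,d\mu(t)$ has norm at most $d(\pi_n)$, and its symbol is the indicator function of $\pi_n$. By Lemma~\ref{lem.transfer}, for even $n$, the projection $Q_n$ onto $S_{\pi_n}$ extends to a multiplier with $\|Q_n\|\cb\leq d(\pi_n)$. For $|t|\leq 2$, we get
$$\sum_{n\text{ even}}\vphi^t(\pi_n)^2\,\|Q_n\|\cb\leq\sum_n(n+1)^2q^n<\infty ,$$
so that $\psi_t\circ\psi_t\in\cF$. By the two lemmas, $t\mapsto\psi_t\circ\psi_t$ is real analytic on $(-\delta,\delta)$ for the cb-norm. Its image in the quotient Banach space $\mathrm{CB}(S)/\cF$ vanishes on $[-2,2]$, and hence everywhere. So the unital cp multipliers $\psi_t\circ\psi_t$ lie in $\cF$ for all $|t|<\delta$. They converge to the identity as $t\to\delta$.
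\end{proof}

\section{Property~(T) for standard invariants of higher rank}\label{sec.T}

Let $G$ be a simply connected compact simple Lie group, with root lattice $Q$ and weight lattice $P$. For $0<q<1$, denote by $G_q$ its $q$-deformation.

\begin{theorem}\label{thm.T}
Assume that $G$ has rank at least $2$, and let $Q\subset L\subset P$ be a lattice. If the bimodule category $\cC$ of $N\subset M$ is equivalent with the category of representations of $G_q$ whose weights lie in $L$, then $\cG_{N,M}$ has property~{\rm (T)}.
\end{theorem}

Statement 3 of Theorem~\ref{thm.main} is the case $G=\SU(n)$ with $L=P$ or $L=Q$. Extremality is automatic here: the ratio of left and right dimension is multiplicative under passing to irreducible summands of tensor products, and every irreducible object has a tensor power containing $\eps$.

We first recall the facts about $\cD=\Rep(G_q)$ that we need; see \cite[Sections 2.4 and 2.6]{NT13}. Put $r=q^{-1}>1$. Let $W$ be the Weyl group, $(\cdot,\cdot)$ the standard invariant bilinear form on $\mathfrak{h}^*=P\ot\C$, and $\rho$ the sum of the fundamental weights. Put $C(\kappa)=|\kappa+\rho|^2-|\rho|^2$. The irreducible objects $V_\kappa$ are labeled by the dominant weights and have the classical fusion rules. We write $\overline{V_\kappa}=V_{\overline{\kappa}}$. One of the two mutually reverse standard braidings satisfies
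$$c_{\al,\be}^*=c_{\be,\al}\qquad\text{and}\qquad c_{V_\nu,V_\mu}\,c_{V_\mu,V_\nu}=r^{C(\kappa)-C(\mu)-C(\nu)}\quad\text{on }V_\kappa\subset V_\mu V_\nu .$$
The largest of these eigenvalues occurs at $\kappa=\mu+\nu$. So for $\al=V_\mu$, we have
\begin{equation}\label{eq.normc}
\|c_{\al,\albar}\|=r^{(\mu,\overline{\mu})} .
\end{equation}

Let $n_\nu$ be the multiplicity of the weight $\nu$ in $\al=V_\mu$. Each $z\in\mathfrak{h}^*$ gives a character $\chi_z$ of $\C[\cD]$, with $\chi_z(V_\mu)=\sum_\nu n_\nu r^{2(\nu,z)}$, and $\chi_\rho=d$. Weyl's formulas read
$$D(z)\,\chi_z(V_\kappa)=\sum_{w\in W}\sgn(w)\,r^{2(w(\kappa+\rho),z)},\qquad\text{where}\quad D(z)=\prod_{a>0}\bigl(r^{(a,z)}-r^{-(a,z)}\bigr)$$
and the product runs over the positive roots.

Fix $m$ and define the integers $k_\kappa$ by $\sum_\nu n_\nu r^{2m(\nu,z)}=\sum_\kappa k_\kappa\chi_z(V_\kappa)$. For the braid $b_m\in\End(\al^m)$ of Theorem~\ref{thm.estimate}, the formula of Rosso and Jones \cite{RJ93} says that
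\begin{equation}\label{eq.RJ}
\cl(b_m)=\sum_\kappa k_\kappa\,r^{C(\mu)-C(\kappa)/m}\,V_\kappa .
\end{equation}
We recall their short argument. The braid $b_m^m$ is the inverse full twist, which acts on $\Hom(V_\kappa,\al^m)$ as the scalar $r^{mC(\mu)-C(\kappa)}$. So the trace of $r^{C(\kappa)/m-C(\mu)}b_m$ on this space is a sum of $m$-th roots of unity. It is continuous in $q$, hence constant. At $q=1$, it is the trace of a cyclic permutation of the tensor factors, which is $k_\kappa$.

As is customary for torus knots (compare \cite{Mo95}), we combine \eqref{eq.RJ} with Weyl's formula.

\begin{lemma}\label{lem.value}
For all $z\in\mathfrak{h}^*$ and $m\geq 1$,
$$D(z)\,\chi_z(\cl(b_m))=r^{C(\mu)}\sum_\nu n_\nu\,D(z-\nu)\,r^{m(2z-\nu,\nu)} .$$
\end{lemma}

\begin{proof}
Multiplying the definition of the $k_\kappa$ by $D(z)$ gives
$$\sum_{\kappa,w}k_\kappa\sgn(w)\,r^{2(w(\kappa+\rho),z)}=\sum_{\nu,w}n_\nu\sgn(w)\,r^{2(w\rho+m\nu,z)} .$$
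The functions $z\mapsto r^{2(\xi,z)}$, $\xi\in P$, are linearly independent. So the identity remains true if we multiply each of them by $r^{(|\rho|^2-|\xi|^2)/m}$. On the left, this factor is $r^{-C(\kappa)/m}$, and by \eqref{eq.RJ} we obtain $r^{-C(\mu)}D(z)\chi_z(\cl(b_m))$. On the right, the factor is $r^{-2(w\rho,\nu)-m(\nu,\nu)}$, and the sum over $w$ becomes $D(z-\nu)\,r^{m(2z-\nu,\nu)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.T}]
The C$^*$-algebra $C_u$ is abelian. It suffices to prove that $d$ is an isolated point of its spectrum. Indeed, cp multipliers $\psi_i\to\id$ correspond to positive measures $\om_i$ on the spectrum that converge weakly$^*$ to the point mass at $d$. If this point is isolated, then $\|\om_i-d\|\to 0$. Since $\|\pi\|\leq d(\pi)$, we have $|\vphi_i(\pi)-1|\leq\|\om_i-d\|$ for all $\pi$. So $\|\psi_i(x)-x\|_2\leq\|\om_i-d\|\,\|x\|_2$ for all $x\in S$.

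We have $\C[\cC]=\C[L]^W$, whose space of characters is the quotient of the complex torus $\Hom(L,\C^\times)$ by the finite group $W$. So $z\mapsto\chi_z|_{\C[\cC]}$ is an open map onto that space. It thus remains to show that if $z$ is close enough to $\rho$ and $\chi_z|_{\C[\cC]}$ extends to $C_u$, then $z=\rho$.

Fix a fundamental weight $\mu$. We claim that
\begin{equation}\label{eq.ineq}
(2\rho-\mu,\mu)>(\mu,\overline{\mu})\qquad\text{and}\qquad(2\rho-\mu,\mu)>(2\rho-\nu,\nu)
\end{equation}
for every weight $\nu\neq\mu$ of $V_\mu$. Since the rank is at least $2$, the weight $2\rho-\mu-\overline{\mu}$ is a nonempty sum of fundamental weights. Any two fundamental weights of a simple Lie algebra have strictly positive inner product, so the first inequality holds. In the second one, the difference of the two sides is $2(\rho-\mu,\mu-\nu)+|\mu-\nu|^2$. This is strictly positive, because $\rho-\mu$ is dominant and $\mu-\nu$ is a nonempty sum of positive roots.

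For $z$ close to $\rho$, the inequalities \eqref{eq.ineq} remain true with $\rho$ replaced by $\operatorname{Re}z$. If $m$ is a multiple of $|P/Q|$, then $V_\mu^m\in\cC$. For these $m$, Theorem~\ref{thm.estimate}, \eqref{eq.normc} and Lemma~\ref{lem.value} give
$$\sum_\nu n_\nu\,D(z-\nu)\,r^{m(2z-\nu,\nu)}=O\bigl(r^{m(\mu,\overline{\mu})}\bigr).$$
Dividing by $r^{m(2z-\mu,\mu)}$ and letting $m\to\infty$, we find that $D(z-\mu)=0$.

The only positive root orthogonal to $\rho-\mu$ is the simple root $a_\mu$ that corresponds to $\mu$. So for $z$ close to $\rho$, the equation $D(z-\mu)=0$ forces $(a_\mu,z-\mu)=0$, that is, $(a_\mu,z-\rho)=0$. This holds for every fundamental weight $\mu$. Hence $z=\rho$.
\end{proof}

\section{Concluding remarks}

\begin{enumerate}
\item The rank enters only through the first inequality in \eqref{eq.ineq}. For $\SU_q(2)$ it becomes an equality, in agreement with Theorem~\ref{thm.TLJ}, where the trivial character is the endpoint of an interval.

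\item The estimate in Theorem~\ref{thm.estimate} can be attained. For $\SU_q(2)$, $\al=\pi_1$ and $m=2$, we have $\cl(b_2)=r^{-1/2}X-r^{1/2}\delta$. The bound is $r^{1/2}\delta$, and it is reached at $X=0$.

\item We worked with an arbitrary subfactor having the given standard invariant. So we needed neither the independence of the definitions from this choice, nor their intrinsic reformulations for $\lambda$-lattices and tensor categories, for which we refer to \cite{PV14}.
\end{enumerate}

\end{document}
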